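\documentclass[12pt]{iopart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Uniqueness of the Robertson-Walker solutions of a cosmological model in Weyl-Cartan spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the perfect fluid solutions of the Weyl-Cartan model of Puetzfeld and Tresguerres without assuming any symmetry. For generic couplings, an effective source with $\tilde\mu+\tilde p\neq0$ forces the metric to be locally Robertson-Walker, and the source must consist of radiation and vacuum energy. The restriction on the couplings is sharp. The same theorem classifies the torsion-free perfect fluid solutions of generic parity-even quadratic Poincar\'e gauge gravity.
\end{abstract}

\maketitle

\section{Introduction}

We study the Weyl-Cartan cosmology of Tresguerres \cite{Tres} and of Puetzfeld and Tresguerres \cite{PT} for an arbitrary metric. In \cite{PT}, and in its extension \cite{Puetz}, the Robertson-Walker line element is put in by hand. The authors of \cite{PT} found only point singularities, called this surprising, and proposed to look for anisotropic and inhomogeneous solutions. We show that for generic couplings no such solutions exist, not even locally, as long as their torsion ansatz and their effective fluid are retained. Homogeneity and isotropy of the metric follow from the field equations.

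The problem reduces to the torsion-free sector of quadratic gauge gravity, for which uniqueness theorems are known in vacuum. Debney, Fairchild and Siklos \cite{DFS} obtained the first one. Obukhov, Ponomariev and Zhytnikov \cite{OPZ} showed that the torsion-free vacua of quadratic Poincar\'e gauge gravity are Einstein spaces, except for three special choices of the couplings (see also \cite{Obukhov}). Vassiliev \cite{Vassiliev} treated the purely quadratic metric-affine case. With matter, Huang, Zhang and Guo \cite{HZG} derived the radiative equation of state, but assumed Robertson-Walker symmetry. The closest result known to us is due to Guilfoyle and Nolan \cite{GN}: a solution of Yang's equation is Robertson-Walker if its \emph{Ricci tensor} has perfect fluid form. In the gauge theory this hypothesis is not available, since the first field equation couples the Ricci tensor to the Weyl tensor. Our main task is to prove that the Weyl tensor vanishes.

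In section \ref{FIELD} we reduce the field equations and state the theorem. Section \ref{FRAME} shows that the curvature can be diagonalized. The Petrov types I and D are excluded in sections \ref{TYPEI} and \ref{TYPED}, and the remaining branch is solved in section \ref{RAD}. Section \ref{VAC} deals with the vacuum and with the degenerate couplings. \ref{DIAG} collects formulas for diagonal curvature, and \ref{INFTY} contains the asymptotic analysis needed for type I.

\section{Field equations without symmetry\label{FIELD}}

We use the conventions of \cite{PT,PhysRep}, with signature $(+,-,-,-)$, an orthonormal coframe $\vartheta^\alpha$ and the dual frame $e_\alpha$. All fields are smooth, and spacetime is connected. The gauge Lagrangian is
\begin{equation}
V=\frac{\chi}{2\kappa}R_\alpha{}^\beta\wedge\eta_\beta{}^\alpha+\sum_{I=1}^6a_I\,{}^{(I)}W_\alpha{}^\beta\wedge{}^\star R_\beta{}^\alpha+b\,Z_{\alpha\beta}\wedge{}^\star R^{\beta\alpha},
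\label{lagr}
\end{equation}
where $W_{\alpha\beta}$ and $Z_{\alpha\beta}$ are the antisymmetric and symmetric parts of the curvature. For matter without spin the field equations read \cite{PT}
\begin{equation}
-E_\alpha=\Sigma_\alpha,\qquad dH^\alpha{}_\alpha=\Delta,\qquad g_{\gamma[\alpha}DH^\gamma{}_{\beta]}=0,
\label{feq}
\end{equation}
with
\begin{eqnarray}
H^\alpha{}_\beta=-\frac{\chi}{2\kappa}\eta_\beta{}^\alpha-2\sum_Ia_I\,{}^{\star(I)}W_\beta{}^\alpha-\frac b2\,\delta^\alpha_\beta\,{}^\star R^\gamma{}_\gamma,\\
E_\alpha=e_\alpha\rfloor V+(e_\alpha\rfloor R_\beta{}^\gamma)\wedge H^\beta{}_\gamma .
\end{eqnarray}
We keep the torsion ansatz of \cite{PT}, but leave the Weyl 1-form $Q$ arbitrary:
\begin{equation}
T^\alpha=\frac12\,Q\wedge\vartheta^\alpha,\qquad Q_{\alpha\beta}=g_{\alpha\beta}\,Q.
\label{ansatz}
\end{equation}
The connection with this torsion and nonmetricity is the Levi-Civita connection plus $\frac12Q\,\delta_\alpha^\beta$. Hence $W_{\alpha\beta}$ is the Riemannian curvature, $Z_{\alpha\beta}=\frac12g_{\alpha\beta}F$ with $F:=dQ$, and $Q$ drops out of $DH^\gamma{}_\beta$. From now on $D$ and $\nabla$ refer to the Levi-Civita connection.

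We write $W^{\alpha\beta}=\frac12W^{\alpha\beta}{}_{\mu\nu}\vartheta^\mu\wedge\vartheta^\nu$ and split the Ricci tensor as $W^{\alpha\gamma}{}_{\beta\gamma}=\Phi^\alpha{}_\beta+\Lambda\delta^\alpha_\beta$, with $\Phi$ tracefree. With $\Phi^\alpha:=\Phi^\alpha{}_\beta\vartheta^\beta$ and the Weyl 2-form $C^{\alpha\beta}$, the only irreducible pieces are
\begin{equation}
\fl{}^{(1)}W^{\alpha\beta}=C^{\alpha\beta},\qquad{}^{(4)}W^{\alpha\beta}=\Phi^{[\alpha}\wedge\vartheta^{\beta]},\qquad{}^{(6)}W^{\alpha\beta}=\frac\Lambda3\,\vartheta^\alpha\wedge\vartheta^\beta.
\end{equation}
By their double duality properties, the Bianchi identity is $D\,{}^\star(C-{}^{(4)}W+{}^{(6)}W)=0$. We use it to eliminate $^{(4)}W$ from the last equation in (\ref{feq}), the spin equation, and obtain
\begin{equation}
\fl(a_1+a_4)\nabla^\delta C_{\alpha\beta\gamma\delta}+\frac13(a_4+a_6)\left(g_{\alpha\gamma}\nabla_\beta\Lambda-g_{\beta\gamma}\nabla_\alpha\Lambda\right)=0.
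\label{spin}
\end{equation}
The first term is tracefree, so the two terms vanish separately.

For the first field equation, let $\langle A,B\rangle^\alpha{}_\beta$ be the tracefree part of $A^{\mu\nu}{}_{\beta\gamma}B_{\mu\nu}{}^{\alpha\gamma}$, and put $(C\cdot\Phi)^\alpha{}_\beta:=C^{\alpha\mu}{}_{\beta\nu}\Phi^\nu{}_\mu$. The $a_I$ terms contribute $2\sum_Ia_I\langle W,{}^{(I)}W\rangle^\alpha{}_\beta\,\eta_\alpha$ to $E_\beta$. In four dimensions the only nonzero brackets are
\begin{equation}
\fl\langle C,{}^{(4)}W\rangle=\langle{}^{(4)}W,C\rangle=C\cdot\Phi,\qquad\langle{}^{(6)}W,{}^{(4)}W\rangle=\langle{}^{(4)}W,{}^{(6)}W\rangle=\frac23\Lambda\Phi .
\end{equation}
The $b$ term contributes a Maxwell stress. We combine it with $\Sigma_\beta=\Sigma^\alpha{}_\beta\eta_\alpha$ into the effective source
\begin{equation}
\tilde\Sigma^\alpha{}_\beta:=\Sigma^\alpha{}_\beta-2b\left(F^{\alpha\gamma}F_{\beta\gamma}-\frac14\delta^\alpha_\beta F^{\mu\nu}F_{\mu\nu}\right).
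\label{effsource}
\end{equation}
The first field equation then becomes
\begin{equation}
\fl\chi_{\rm eff}\,\Phi-\chi\Lambda\,\delta+2\kappa(a_1+a_4)\,C\cdot\Phi=-\kappa\tilde\Sigma,\qquad\chi_{\rm eff}:=\chi+\frac43\kappa(a_4+a_6)\Lambda.
\label{first}
\end{equation}
Equations of the form (\ref{spin}) and (\ref{first}) are familiar from the torsion-free sector of Poincar\'e gauge gravity \cite{OPZ,Obukhov}. The remaining field equation, $\Delta=-4b\,d\,{}^\star dQ$, only relates the dilation current to $Q$.

In all branches of \cite{PT} the anisotropic stresses of the vacuum polarization cancel against the Maxwell term, and $\tilde\Sigma$ is a perfect fluid. We adopt this matter model,
\begin{equation}
\tilde\Sigma^\alpha{}_\beta=(\tilde\mu+\tilde p)\,u^\alpha u_\beta-\tilde p\,\delta^\alpha_\beta,\qquad u^\alpha u_\alpha=1,
\label{fluid}
\end{equation}
with no equation of state and no restriction on the flow. For closed $Q$ this is an ordinary perfect fluid. Table \ref{tab1} compares our assumptions with those of \cite{PT}.

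\begin{table}
\caption{Assumptions in \cite{PT} and in the present work.}
\label{tab1}
\begin{indented}
\item[]\begin{tabular}{@{}lll}
\br
Quantity & Reference \cite{PT} & Present work\\
\mr
Spin current & zero & zero\\
Torsion & $\frac12Q\wedge\vartheta^\alpha$ & $\frac12Q\wedge\vartheta^\alpha$\\
Metric & Robertson-Walker & arbitrary\\
Weyl 1-form & one free function $\xi(t)$ & arbitrary\\
Effective source & comoving fluid, $\tilde p=\tilde\mu/3$ & any perfect fluid\\
Couplings & $a_4+a_6\neq0$ & $(a_1+a_4)(a_4+a_6)\neq0$\\
\br
\end{tabular}
\end{indented}
\end{table}

\begin{theorem}
Let $(a_1+a_4)(a_4+a_6)\neq0$, and let $\chi$ and $b$ be arbitrary. Consider a solution of (\ref{feq}) with the torsion (\ref{ansatz}) and the source (\ref{fluid}), such that $\tilde\mu+\tilde p\neq0$ at some point. Then the metric is everywhere locally Robertson-Walker, the fluid is comoving, and the scale factor and the source are given by (\ref{friedmann}) and (\ref{matter}). Conversely, these data yield a solution for every $Q$. If $\chi\neq0$ and $(a_1+a_4)(a_4+a_6)=0$, there are solutions with $\tilde\mu+\tilde p\neq0$ which are not locally Robertson-Walker.
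\end{theorem}

Until section \ref{VAC} we assume the hypotheses of the first statement. Then (\ref{spin}) says that $\Lambda$ is constant and that the Weyl tensor is divergence-free. Together with the Bianchi identity this gives
\begin{equation}
DC^{\alpha\beta}=0,\qquad D\,{}^{(4)}W^{\alpha\beta}=0,\qquad D\Phi^\alpha=0.
\label{harm}
\end{equation}
The trace of (\ref{first}) is $4\chi\Lambda=\kappa(\tilde\mu-3\tilde p)$, and its tracefree part is
\begin{equation}
\fl\lambda\Phi+\frac12\,C\cdot\Phi=\rho\,(\delta-4u\otimes u),\qquad\lambda:=\frac{\chi_{\rm eff}}{4\kappa(a_1+a_4)},\qquad\rho:=\frac{\tilde\mu+\tilde p}{16(a_1+a_4)}.
\label{alg}
\end{equation}
The constant $\lambda$ may vanish. By (\ref{harm}) the left-hand side of (\ref{alg}) is divergence-free. Since $\delta-4u\otimes u$ is invertible, $d\rho$ equals $\rho$ times a smooth 1-form. Thus $\rho$ has no zeros.

\section{Diagonal form of the curvature\label{FRAME}}

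As in the vacuum theorems \cite{DFS,OPZ}, we start from the integrability condition $DD\Phi^\alpha=0$, that is, $W^{\alpha\beta}\wedge\Phi_\beta=0$. The pieces $^{(4)}W$ and $^{(6)}W$ drop out of it, which leaves
\begin{equation}
{}^\star C\cdot\Phi=0.
\label{dual}
\end{equation}

We choose $e_0=u$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, the indices $a,b,c,d$ run from 0 to 3, and Latin indices are not summed. In the basis of symmetric 2-spinors defined by the frame \cite{PR}, the Weyl spinor is a complex symmetric tracefree $3\times3$ matrix $\hat C$, and $\Phi$ is a Hermitian matrix $\hat\Phi$. Rotations of the triad act on both by real orthogonal conjugation. The tensors $C\cdot\Phi$ and $^\star C\cdot\Phi$ correspond, up to factors, to the Hermitian and the anti-Hermitian part of $\hat C\hat\Phi$.

We normalize the matrices so that real $\hat C={\rm diag}(w_i)$ and $\hat\Phi={\rm diag}(\phi_i)$ describe the curvature
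\begin{equation}
\fl W^{ab}=K_{ab}\,\vartheta^a\wedge\vartheta^b,\qquad K_{0i}=\frac\Lambda3+w_i-\phi_i,\qquad K_{jk}=\frac\Lambda3+w_i+\phi_i.
\label{K}
\end{equation}
In that case $\Phi^0{}_0=-\sum\phi_i$ and $\Phi^i{}_i=\phi_j+\phi_k-\phi_i$. Consequently $\frac12C\cdot\Phi$ has the matrix ${\rm diag}(w_i\phi_i)$, and $\delta-4u\otimes u$ has the unit matrix. In this normalization (\ref{alg}) and (\ref{dual}) combine into
\begin{equation}
(\lambda+\hat C)\,\hat\Phi=\rho\,{\bf1}.
\end{equation}
As $\rho\neq0$, the matrix $\hat\Phi=\rho(\lambda+\hat C)^{-1}$ is both symmetric and Hermitian, and therefore real. So $\hat C$ is real as well, and one rotation diagonalizes both matrices. The curvature does have the form (\ref{K}), with
\begin{equation}
x_i:=\lambda+w_i\neq0,\qquad\phi_i=\frac{\rho}{x_i},\qquad x_1+x_2+x_3=3\lambda.
\end{equation}

Suppose that the Weyl tensor is nonzero somewhere. Then there is an open set $U$, with a smooth diagonalizing frame, on which either all $x_i$ are distinct (type I) or exactly two of them coincide (type D). We derive a contradiction in both cases, shrinking $U$ whenever necessary. We abbreviate
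\begin{equation}
\fl y_i:=x_j-x_k,\qquad\sigma_2:=x_1x_2+x_2x_3+x_3x_1,\qquad\sigma_3:=x_1x_2x_3,
\end{equation}
and note that $\sum y_i=\sum x_iy_i=0$.

The four directions can be treated on the same footing. Let $\oplus$ be the addition of the Klein four-group, with $0\oplus a=a$, $a\oplus a=0$ and $i\oplus j=k$. Let $h_{ab}:=\vartheta^b(\nabla_{e_b}e_a)$ be the expansion rate of $e_b$ along $e_a$. For a fixed direction $a$ we set
\begin{equation}
\fl h_i:=h_{a,a\oplus i},\qquad\gamma_i:=g(\nabla_{e_{a\oplus i}}e_{a\oplus j},e_{a\oplus k}),\qquad\psi_i:=\epsilon_i\frac{\rho}{x_i},\qquad L:=\frac{e_a\rho}{\rho},
\end{equation}
where $\epsilon_i=1$ for $a\in\{0,i\}$ and $\epsilon_i=-1$ otherwise. The $h_i$ and $\gamma_i$ of the four directions are the 24 connection coefficients, and
\begin{equation}
K_{a\oplus j,a\oplus k}=\frac\Lambda3+w_i+\psi_i,\qquad K_{a,a\oplus i}=\frac\Lambda3+w_i-\psi_i.
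\label{Ka}
\end{equation}
By (\ref{bianchi1}) and (\ref{bianchi2}), the first two equations in (\ref{harm}) yield
\begin{eqnarray}
e_ax_i=y_jh_j-y_kh_k,\label{dx}\\
e_a\psi_i=-(\psi_i+\psi_k)h_j-(\psi_i+\psi_j)h_k,\label{dpsi}\\
y_i\gamma_i\ \mbox{ and }\ (\psi_j-\psi_k)\gamma_i\ \mbox{ do not depend on }i.\label{twist}
\end{eqnarray}
Since $x_i\psi_i=\epsilon_i\rho$, equations (\ref{dx}) and (\ref{dpsi}) imply the linear system
\begin{equation}
\fl L=\left(\frac{x_k}{x_i}-\epsilon_j\frac{x_i}{x_k}-2\right)h_j+\left(\frac{x_j}{x_i}-\epsilon_k\frac{x_i}{x_j}-2\right)h_k,\qquad i=1,2,3.
\label{lin}
\end{equation}

\section{Type I branch\label{TYPEI}}

We call a direction \emph{active} if its $h=(h_1,h_2,h_3)$ is nonzero, and \emph{twisted} if its $\gamma_i$ are nonzero. We may assume that each of these properties, and likewise $dx\neq0$, holds everywhere or nowhere on $U$.

\subsection{Algebraic preliminaries}

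If $a$ is twisted, (\ref{twist}) shows that $\psi_j-\psi_k$ is proportional to $y_i$. Then $J_a:=\sum\epsilon_iy_i/x_i$ vanishes. Expanding, we find
\begin{equation}
J_0=-\frac{y_1y_2y_3}{\sigma_3},\qquad J_l=\frac{y_l\,(\sigma_2-x_l^2)}{\sigma_3}\quad(l=1,2,3).
\label{J}
\end{equation}
Thus the time direction is never twisted, and a twisted direction $l$ requires
\begin{equation}
\sigma_2=x_l^2.
\label{conic}
\end{equation}
At most one direction is twisted, because $x_l=-x_m$ implies $\sigma_2=-x_l^2$.

Next we solve (\ref{lin}). For $a=0$ it reads $L=(p_j-2)h_j-(p_k+2)h_k$, with $p_i:=x_j/x_k-x_k/x_j$. Summing the three equations, and taking the minors of their differences, we obtain
\begin{equation}
\fl L=-\frac43\sum h_i,\qquad h\propto v\ \mbox{ wherever }v\neq0,\qquad v_i:=3p_jp_k+2(p_k-p_j)+4.
\label{v0}
\end{equation}
For $a=3$ the solution is $L=-4h_3$ and $h=h_3v$, where
\begin{equation}
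\fl v:=\left(\frac{x_3(x_2^2-x_1^2-2x_1x_2)}{x_1y_1^2},\ \frac{x_3(x_1^2-x_2^2-2x_1x_2)}{x_2y_2^2},\ 1\right).
\label{v3}
\end{equation}
Insertion into (\ref{dx}) gives, for $i=1,2$,
\begin{eqnarray}
\frac{e_3x_i}{x_i}=\frac{h_3\,\ell_i}{x_1x_2(x_3-x_1)(x_3-x_2)},\label{ell}\\
\ell_1:=x_1(x_3-x_2)(x_1x_3-3x_2x_3+x_1x_2-x_2^2),\nonumber
\end{eqnarray}
and $\ell_2$ arises from $\ell_1$ by $x_1\leftrightarrow x_2$. The directions 1 and 2 follow by permutation. Two kinds of special points will be needed.

\emph{Isotropic points.} A point $x\in\mathbb C^3$ with $\sum x_i=0=\sum\epsilon_i/x_i$ is called an isotropic point of $a$. There $h=(1,1,1)$ solves (\ref{lin}), with $L=-4$ and $e_ax=-3x$. For $a=0$ these points are the multiples of $(1,\omega^{\pm1},\omega^{\mp1})$, where $\omega=\exp(2\pi{\rm i}/3)$, and $v=-5(1,1,1)$. For $a=3$ they are given by $x_1^2+3x_1x_2+x_2^2=0$, so they are multiples of real points, and $v=(1,1,1)$. By (\ref{J}), $J_a\neq0$ at the isotropic points of $a$. No point is isotropic for two directions, since the sum or difference of the two conditions would give $1/x_i=0$ for some $i$.

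\emph{Stationary points.} We determine the real $x$ of type I at which an active direction can have $e_ax=0$. For $a=3$ we need $\ell_1=\ell_2=0$. The difference and the sum of the quadratic factors give $x_1+x_2=-4x_3$ and $(x_1-x_2)^2=8x_3^2$. Hence
\begin{equation}
x=\lambda\,(2\pm\sqrt2,\ 2\mp\sqrt2,\ -1),\qquad\lambda\neq0.
\label{stat}
\end{equation}
For $a=0$ we insert, more generally, $h_i=\zeta/y_i-\nu/3$ into (\ref{dpsi}):
\begin{equation}
\fl\frac{e_0\psi_i}{\psi_i}=\zeta\left[\frac{x_i(x_j^2+x_k^2)}{\sigma_3\,y_i}-2\sum_l\frac1{y_l}\right]+\frac\nu3\left(1+\frac{\sigma_2}{\sigma_3}x_i\right).
\end{equation}
Whenever $e_0x$ is proportional to $x$, this expression must be independent of $i$. So there is a number $N$ with
\begin{equation}
3\zeta\,x_i(x_j^2+x_k^2)+\nu\,\sigma_2\,x_iy_i=Ny_i.
\label{selfsim}
\end{equation}
By (\ref{dx}), $e_0x=0$ corresponds to $\nu=0$ and $\zeta\neq0$. Multiplying (\ref{selfsim}) by $x_i$ and summing, we get $\sum x_i^2(x_j^2+x_k^2)=0$. This is impossible for real $x$, so the time direction has no stationary points.

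\subsection{Constant eigenvalues}

Let $x$ be constant. If some direction is active, it is spatial, say $a=3$, and (\ref{stat}) holds. Then no other direction is active. None is twisted either, since $\sigma_2=-2\lambda^2$ violates (\ref{conic}). Equation (\ref{sect}) now gives $K_{3\oplus j,3\oplus k}=-h_jh_k$. Because $h_i=\zeta/y_i$, the sum of these three curvatures is zero. By (\ref{Ka}) this means $\Lambda+\sum\psi_i=\Lambda-3\rho/\lambda=0$. So $\rho$ is constant, which contradicts $L=-4h_3\neq0$.

If no direction is active, choose $l$ such that the other three directions are untwisted. Then $e_l$ is parallel, and $K_{l,l\oplus i}=0$. The only connection coefficients left are the $\gamma_i$ of the direction $l$. They give
\begin{equation}
K_{l\oplus j,l\oplus k}=\pm\left[\gamma_i(\gamma_j+\gamma_k)-\gamma_j\gamma_k\right],
\end{equation}
with a sign independent of $i$. By (\ref{twist}), $\gamma_j\gamma_k$ is a multiple of $y_i$ with a factor independent of $i$. In particular $\sum\gamma_j\gamma_k=0$. Adding the two curvatures in (\ref{Ka}), we therefore find $\Lambda/3+w_i=\zeta y_i$ for some $\zeta$. Multiplication by $y_i$ and summation yield $\zeta\sum y_i^2=0$. Thus all $w_i$ are equal, which is again a contradiction.

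\subsection{Invariant curves}

From now on $dx\neq0$. We will see that $x$ is confined to an algebraic curve in the plane $\Pi:=\{x\in\mathbb C^3:\sum x_i=3\lambda\}$, and that the equations fail where this curve goes to infinity. This is an algebraic argument, and the spacetime need not reach that region.

Let $\mathcal C\subset\Pi$ be an irreducible algebraic curve on which $\sigma_3y_1y_2y_3\not\equiv0$. We call it \emph{$a$-invariant} if (\ref{lin}) has a solution $(h,L)$ in rational functions on $\mathcal C$ such that
\begin{equation}
\dot x_i:=y_jh_j-y_kh_k
\end{equation}
is tangent to $\mathcal C$ and not identically zero.

Suppose that $x$ satisfies on $U$ a polynomial equation which is nontrivial on $\Pi$. After shrinking $U$, one irreducible factor $f$ vanishes on $U$, and the infinite set $x(U)$ lies on the curve $\mathcal C=\{f=0\}$. \emph{This curve is $a$-invariant for every active $a$.} Indeed, (\ref{lin}) and $\nabla f\cdot\dot x=0$ are four homogeneous linear equations for $(h,L)$. Their determinant vanishes on $x(U)$, hence on $\mathcal C$, so there is a nonzero rational solution. Its $\dot x$ cannot vanish identically, because there are only finitely many real stationary points.

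Every such curve has a branch at infinity, described by Puiseux series \cite{Walker}. Let $X$ be one of the $x_i$ of fastest growth on the branch, so that $x=X(x^*+o(1))$ with $\sum x_i^*=0$. We rescale $(h,L)$ so that $\dot X=X$. A nonzero rational function $f$ then behaves like a constant times $X^{\deg f}$, and $\dot f/f\to\deg f$. In \ref{INFTY} we show that, up to permutations of $1,2,3$, the only possible branches are those of table \ref{tab2}. In each case $v\not\equiv0$ on $\mathcal C$.

\begin{table}
\caption{Branches at infinity of an $a$-invariant curve. In rows B and C we have $X=x_2$ and $\varepsilon:=x_1/x_2\to0$. In row D we have $X=x_1$.}
\label{tab2}
\begin{indented}
\item[]\begin{tabular}{@{}llllll}
\br
Row & $a$ & $x^*$ & Leading terms of $h$ & $\lim L$ & $\dot x_1/x_1$\\
\mr
A & any & isotropic point of $a$ & $(-\frac13,-\frac13,-\frac13)$ & $\frac43$ & $1$\\[2pt]
B & $0$ & $(0,1,-1)$ & $(-\frac12,-\frac13\varepsilon,\frac13\varepsilon)$ & $\frac23$ & $\frac23$\\[2pt]
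C & $3$ & $(0,1,-1)$ & $(-\frac12,2\varepsilon,2\varepsilon)$ & $0$ & $-4\varepsilon$\\[2pt]
D & $3$ & $(1,1,-2)$ & $(-\frac13,-\frac13,-\frac34)$ & $3$ & $1$\\
\br
\end{tabular}
\end{indented}
\end{table}

The table has two consequences.

First, \emph{no direction is twisted}. Otherwise (\ref{conic}) would confine $x$ to an invariant curve, and $x^*$ would satisfy (\ref{conic}). But the real points of the table have $\sigma_2<0$, and the others have $\sigma_2=0\neq x_l^2$. Hence (\ref{sect}) and (\ref{off}) apply.

Second, \emph{no curve is invariant for two directions}. In rows A and D the point $x^*$ determines $a$. At $x^*=(0,1,-1)$ the direction 1 does not occur. For $a=0,3,2$ the quantity $d\ln x_1/d\ln x_2$ behaves there like $\frac23$, $-4\varepsilon$ and $+4\varepsilon$, respectively, and these are incompatible.

\subsection{Two active directions}

After relabelling, let $3$ and $a\in\{0,2\}$ be active, and let $b,c$ be the other two directions. By (\ref{v3}) we have $h_{3d}=h_{30}f_d(x)$, with $f_0=1$, $f_1=v_2$ and $f_2=v_1$. Equation (\ref{off}) yields
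\begin{equation}
f_c\,e_af_b-f_b\,e_af_c=f_c(f_a-f_b)\,h_{ab}-f_b(f_a-f_c)\,h_{ac}.
\label{two}
\end{equation}
In view of (\ref{dx}), this is linear and homogeneous in the $h$ of the direction $a$. It therefore stays true when this $h$ is replaced by the corresponding $v$, trivially so where $v=0$. The result is an equation $P(x)=0$, with $P$ rational and homogeneous of degree zero.

We evaluate $P$ at an isotropic point $x^*$ of $a$. The left-hand side of (\ref{two}) vanishes there, since $e_ax\propto x$ and the $f_d$ have degree zero. The right-hand side is a nonzero multiple of $f_a(f_c-f_b)$.
\begin{itemize}
\item For $a=0$ and $x^*=(1,\omega,\omega^2)$ we find $f_{1,2}=(2\pm{\rm i}\sqrt3)/3$.
\item For $a=2$ and $x^*=(-1-t,1,t)$, with $t^2+t=1$, we find $f_2=-t^{-3}$ and $f_1=3/5$.
\end{itemize}
In both cases $P(x^*)\neq0$. Along the line $\lambda(1,1,1)+Xx^*$ in $\Pi$ we have $P\to P(x^*)$, so $P$ is nontrivial on $\Pi$. Thus $x$ lies on a curve which is invariant for two directions, and we have seen that this is impossible.

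\subsection{One active direction}

If $a$ is the only active direction, (\ref{sect}) and (\ref{Ka}) give
\begin{equation}
g_{aa}\,h_jh_k=Y_i:=\frac\Lambda3-\lambda+x_i+\epsilon_i\frac{\rho}{x_i}.
\label{one}
\end{equation}
So the vectors $(v_jv_k)$, $(\Lambda/3-\lambda+x_i)$ and $(\epsilon_i/x_i)$ are linearly dependent. Along $\lambda(1,1,1)+Xx^*$, with $x^*$ isotropic, their determinant tends to $\pm v_1^2J_a(x^*)\neq0$. Hence it is nontrivial on $\Pi$, and $x$ lies on an $a$-invariant curve $\mathcal C$.

The vectors $(h_jh_k)$ and $(\epsilon_i/x_i)$ are independent on $\mathcal C$. In row A the first tends to a multiple of $(1,1,1)$, while the leading entries of the second sum to zero. In rows B and C the ratio of first to third entry tends to $0$ for the first vector and to $\infty$ for the second. In row D the two ratios tend to $9/4$ and $2$.

We can therefore solve (\ref{one}) for $\rho$ as a rational function on $\mathcal C$. The relations
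\begin{equation}
\dot\rho=L\rho,\qquad h_1Y_1=h_2Y_2=h_3Y_3
\label{last}
\end{equation}
are homogeneous in $(h,L)$ and hold on $x(U)$, so they hold on all of $\mathcal C$. The first one gives $\deg\rho=\lim L$. The second one then fails in every row of table \ref{tab2}:
\begin{itemize}
\item[A.] Here $\deg(\rho/x_i)=\frac13$, so $Y_i\sim x_i$. This would require $x_1^*=x_2^*=x_3^*$.
\item[B.] Here $\deg\rho=\deg x_1=\frac23$, so $Y_i\sim x_i$. Then $h_1Y_1\sim-\frac12x_1$, but $h_3Y_3\sim-\frac13x_1$.
\item[C.] Here $\deg\rho=0$. Then $h_2Y_2\sim2x_1$, but $h_3Y_3\sim-2x_1$.
\item[D.] Here $\deg\rho=3$, so $Y_i\sim\epsilon_i\rho/x_i$. Then $h_1Y_1\sim\frac13\rho/X$, but $h_3Y_3\sim\frac38\rho/X$.
\end{itemize}
Since $dx\neq0$ requires at least one active direction, type I is excluded.

\section{Type D branch\label{TYPED}}

Let $x_1=x_2\neq x_3$. We define $r>0$, $m=\pm1$ and $q$ by
\begin{equation}
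x_1=x_2=\lambda-\frac m{r^3},\qquad x_3=\lambda+\frac{2m}{r^3},\qquad q:=\frac{x_3}{x_1}.
\end{equation}
For every $a$, (\ref{dx}) gives $h_1=h_2=e_a\ln r$, and (\ref{twist}) gives $\gamma_1=\gamma_2=0$.

For $a=1,2$ we have $\epsilon_1=-\epsilon_2$ and $\epsilon_3=-1$. Then (\ref{twist}) also gives $\gamma_3=0$, and the first two equations of (\ref{lin}) give $h_1=h_2=L=0$. So $r$ and $\rho$ are constant along $e_1$ and $e_2$.

It follows that the $(e_0,e_3)$ planes are totally geodesic, and that the $(e_1,e_2)$ planes are integrable and umbilical, with mean curvature vector $-\nabla\ln r$. The metric is therefore locally a warped product of two surfaces with warping function $r$ \cite{Hiepko}. The curvature $k_2$ of the fibre is constant, because $K_{12}$ does not vary along it.

Put $h:=e_0\ln r$ and $n:=e_3\ln r$. For $a=0$ and $a=3$ the system (\ref{lin}) yields
\begin{eqnarray}
\fl h_{03}=Ah,\qquad e_0\rho=-\frac43(2+A)\,h\rho,\qquad A(r):=1+\frac32\left(q-\frac1q\right),\label{Adef}\\
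\fl h_{30}=Bn,\qquad e_3\rho=-4Bn\rho,\qquad B(r):=1-\frac12\left(q+\frac1q\right).\label{Bdef}
\end{eqnarray}
For any $\lambda$ we have $q\to-2$, $A\to-\frac54$ and $B\to\frac94$ as $r\to0$. Comparing the curvature of the warped product with (\ref{K}), we obtain
\begin{eqnarray}
\fl K_{12}=\frac{k_2}{r^2}+h^2-n^2=\frac\Lambda3+\frac{2m}{r^3}+\frac\rho{x_3},\label{K12}\\
\fl K_{01}=e_0h+h^2-Bn^2=\frac\Lambda3-\frac m{r^3}-\frac\rho{x_1},\label{K01}\\
\fl K_{13}=-e_3n-n^2+Ah^2=\frac\Lambda3-\frac m{r^3}+\frac\rho{x_1},\label{K13}\\
\fl K_{03}=e_0(Ah)+A^2h^2-e_3(Bn)-B^2n^2=\frac\Lambda3+\frac{2m}{r^3}-\frac\rho{x_3},\label{K03}
\end{eqnarray}
together with $e_3h=(A-1)hn$ from (\ref{off}). There are four cases. In the last three we reach identities between rational functions of $r$ on an interval, which may then be tested at $r\to0$.

(i) If $h=n=0$, then (\ref{K01}) and (\ref{K13}) give $\rho=0$, which is excluded.

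(ii) If $n=0$ and $h\neq0$, then (\ref{Adef}) integrates to $\rho=\rho_0x_3/(x_1^2r^4)$, and $K_{13}=A(K_{12}-k_2/r^2)$. The terms of order $r^{-3}$ give the contradiction $-m=-\frac52m$.

(iii) If $h=0$ and $n\neq0$, then (\ref{Bdef}) integrates to $\rho=\rho_0x_3x_1^2$, and $K_{01}=B(K_{12}-k_2/r^2)$. The terms of order $r^{-6}$ give $2\rho_0=\frac94\rho_0$, which contradicts $\rho\neq0$.

(iv) If $hn\neq0$, then $r$ and $\rho$ are functionally independent, because $4B-\frac43(2+A)=-4q\neq0$. We eliminate $e_0h$, $e_3n$ and $n^2$ from (\ref{K03}) by means of (\ref{K12})--(\ref{K13}). With $\mathcal A:=rA'+A(A-1-B)$ and $\mathcal B:=rB'+B(B-1-A)$, the result is
\begin{equation}
\fl(\mathcal A-\mathcal B)\,h^2=K_{03}-AK_{01}-BK_{13}-\mathcal B\left(K_{12}-\frac{k_2}{r^2}\right)=:G_0(r)+\rho\,G_1(r).
\end{equation}
Here $G_0$ and $G_1$ are rational. As $r\to0$ we have $\mathcal B\to\frac{45}8$ and $r^3G_0\to-\frac{33}4m$, so $G_0\not\equiv0$. Since $r$ and $\rho$ are independent, this rules out $\mathcal A\equiv\mathcal B$. Hence $h^2=U_0(r)+\rho\,U_1(r)$, with rational $U_0\not\equiv0$ and $U_1$.

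We apply $e_3$ and use $e_3h^2=2(A-1)nh^2$. The part independent of $\rho$ gives
\begin{equation}
\frac{rU_0'}{U_0}=2(A-1)\to-\frac92\qquad(r\to0).
\end{equation}
For a rational function this limit is an integer. Thus type D is excluded as well.

\section{Radiative solution\label{RAD}}

We have shown that the Weyl tensor vanishes. Then $x_i=\lambda\neq0$ and $\phi_i=\rho/\lambda$, and we are in the situation of \cite{GN}. The remaining step is short. For spatial $a$, (\ref{lin}) gives $h_{a0}=0$ and $e_a\rho=0$, and (\ref{twist}) shows that $g(\nabla_{e_i}u,e_j)=g(\nabla_{e_j}u,e_i)=0$. For $a=0$, (\ref{lin}) gives $h_1=h_2=h_3=:H$ and $e_0\rho=-4H\rho$.

The flow is therefore geodesic, irrotational and shear-free. Locally $\vartheta^0=dt$, and $\rho$ and $H$ depend only on $t$. Thus $ds^2=dt^2-S(t)^2d\sigma^2$, with $\dot S/S=H$, where the dot now denotes $d/dt$. By the Gauss equation, $d\sigma^2$ has constant curvature $k$. As $\rho\propto S^{-4}$, equations (\ref{K}) and (\ref{first}) become
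\begin{eqnarray}
\frac{\dot S^2+k}{S^2}=\frac\Lambda3+\frac M{S^4},\qquad\frac{\ddot S}S=\frac\Lambda3-\frac M{S^4},\label{friedmann}\\
\kappa\tilde\mu=\chi\Lambda+\frac{3\chi_{\rm eff}M}{S^4},\qquad\kappa\tilde p=-\chi\Lambda+\frac{\chi_{\rm eff}M}{S^4},\label{matter}
\end{eqnarray}
with a constant $M$ such that $\chi_{\rm eff}M\neq0$. This proves the first statement of the theorem.

Conversely, these data satisfy (\ref{spin}) and (\ref{first}). For any $Q$, equation (\ref{effsource}) defines $\Sigma$, and $\Delta=-4b\,d\,{}^\star dQ$ defines the dilation current. The second Noether identity of \cite{PT} only fixes the metric stress-energy, since $\Sigma$ is symmetric and $d\Delta=0$. The first one reduces to $\nabla_\alpha\tilde\Sigma^\alpha{}_\beta=0$, which follows from (\ref{first}).

Equations (\ref{friedmann}) imply the linear equation $d^2(S^2)/dt^2=\frac43\Lambda S^2-2k$. Its solutions, which also appear in \cite{Puetz}, are listed in table \ref{tab3}. The radiative solution of \cite{PT} is the case $\Lambda=0$, $M=\kappa\mu_0/3\chi$.

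\begin{table}
\caption{Scale factors of the solutions with $\tilde\mu+\tilde p\neq0$. For $\Lambda<0$ the constants $A_\pm$ are complex conjugate.}
\label{tab3}
\begin{indented}
\item[]\begin{tabular}{@{}lll}
\br
 & $S^2$ & $M$\\
\mr
$\Lambda\neq0$ & $\frac{3k}{2\Lambda}+A_+e^{2\sqrt{\Lambda/3}\,t}+A_-e^{-2\sqrt{\Lambda/3}\,t}$ & $\frac{3k^2}{4\Lambda}-\frac43\Lambda A_+A_-$\\[3pt]
$\Lambda=0$ & $A_0+A_1t-kt^2$ & $kA_0+\frac14A_1^2$\\
\br
\end{tabular}
\end{indented}
\end{table}

These metrics can become singular only at a zero $t_0$ of $S$. For $M<0$ the first equation in (\ref{friedmann}) keeps $S$ away from zero. For $M>0$ a zero has $S^2\sim2\sqrt M\,|t-t_0|$, and all three spatial directions collapse at the same rate.

\section{Vacuum solution and degenerate couplings\label{VAC}}

We now show that the hypotheses on the fluid and on the couplings are needed.

If $\tilde\mu+\tilde p=0$, every Einstein space solves (\ref{spin}) and (\ref{first}) for all couplings, with $\kappa\tilde\mu=\chi\Lambda$. The vacuum branch thus contains the Kasner metrics, with their cigar singularities. For generic couplings, however, our theorem shows that no Einstein space with nonzero Weyl tensor is a $C^2$ limit of solutions with $\tilde\mu+\tilde p\neq0$.

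Let $\chi\neq0$ and $a_1+a_4=0$. Any metric with $\Lambda=0$ satisfies (\ref{spin}), and (\ref{first}) reduces to Einstein's equation. So every radiation solution of general relativity solves the model. This includes the anisotropic Bianchi I universes \cite{Jacobs}.

Let $\chi\neq0$ and $a_4+a_6=0$. Any conformally flat metric satisfies (\ref{spin}), and (\ref{first}) again reduces to Einstein's equation. So the interior Schwarzschild metric and the inhomogeneous Stephani universes \cite{Exact} are solutions. This completes the proof of the theorem.

\section{Conclusion}

For $(a_1+a_4)(a_4+a_6)\neq0$ and $\tilde\mu+\tilde p\neq0$, the Robertson-Walker ansatz of \cite{PT} loses no metrics. This explains why the fluid solutions have only point singularities. For $\chi\neq0$, anisotropic or inhomogeneous fluid solutions exist precisely when $a_1+a_4$ or $a_4+a_6$ vanishes.

The result carries over to two larger classes of Lagrangians. The quadratic nonmetricity term of \cite{Puetz} changes only the dilation equation and the definition of $\tilde\Sigma$, so the theorem holds for that model too. Further, setting $Q=0$ leads to Poincar\'e gauge gravity with vanishing torsion. Terms quadratic in the torsion do not contribute there, and a cosmological term leaves $\tilde\mu+\tilde p$ unchanged. Consider therefore the general parity-even quadratic theory, under the same condition on the couplings. If a spinless perfect fluid with $\mu+p\neq0$ fills an open region and the torsion vanishes there, then the region is locally a Friedman universe with radiation and vacuum energy. This is the perfect fluid counterpart of the vacuum theorems \cite{DFS,OPZ}.

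The theorem does not cover torsion beyond (\ref{ansatz}), matter with spin, or an effective source with anisotropic stress or heat flux. For generic couplings, any description of structure formation in this model must use at least one of these.

\appendix

\section{Diagonal curvature\label{DIAG}}

Formulas of this kind are used in Derdzinski's study of Riemannian four-manifolds with harmonic curvature \cite{Derd}. Consider 2-forms $\Omega^{ab}=\Omega_{ab}\,\vartheta^a\wedge\vartheta^b$ with symmetric coefficients $\Omega_{ab}$, and write $\nabla e_c=\sum_a\omega^a{}_c\,e_a$. Since $D\vartheta^a=0$,
\begin{eqnarray}
\fl D\Omega^{ab}=d\Omega_{ab}\wedge\vartheta^a\wedge\vartheta^b+\sum_c(\Omega_{cb}-\Omega_{ab})\,\omega^a{}_c\wedge\vartheta^c\wedge\vartheta^b\nonumber\\
+\sum_c(\Omega_{ac}-\Omega_{ab})\,\omega^b{}_c\wedge\vartheta^a\wedge\vartheta^c.
\end{eqnarray}
For distinct $a,b,c,d$, the $abc$ and $bcd$ components of $D\Omega^{ab}=0$ are
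\begin{eqnarray}
e_c\Omega_{ab}=(\Omega_{cb}-\Omega_{ab})\,h_{ca}+(\Omega_{ca}-\Omega_{ab})\,h_{cb},\label{bianchi1}\\
(\Omega_{cb}-\Omega_{ab})\,g(\nabla_{e_d}e_c,e_a)=(\Omega_{db}-\Omega_{ab})\,g(\nabla_{e_c}e_d,e_a).\label{bianchi2}
\end{eqnarray}
Applied to $C^{ab}$ and $^{(4)}W^{ab}$, whose coefficients are the $w_i$ and $\pm\psi_i$ terms in (\ref{Ka}), they give (\ref{dx})--(\ref{twist}).

If all $\gamma_i$ vanish, then $d\vartheta^a\wedge\vartheta^a=0$. So there are coordinates with $\vartheta^a=N_a\,dz^a$, and $h_{ab}=e_a\ln N_b$. The standard curvature formulas for an orthogonal metric give
\begin{equation}
\fl K_{ab}=g_{aa}\left(e_ah_{ab}+h_{ab}^2\right)+g_{bb}\left(e_bh_{ba}+h_{ba}^2\right)+\sum_{c\neq a,b}g_{cc}\,h_{ca}h_{cb}.
\label{sect}
\end{equation}
The vanishing of the off-diagonal curvature components reads
\begin{equation}
e_ah_{cb}=(h_{ca}-h_{cb})\,h_{ab}\qquad(a,b,c\mbox{ distinct}).
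\label{off}
\end{equation}

\section{Branches at infinity\label{INFTY}}

Here we derive table \ref{tab2}. With $\dot X=X$, we have $\dot x_i/x_i\to1$ if $x_i^*\neq0$. If $x_i^*=0$, then $\deg x_i<1$, and if $y_i^*=0$, then $\deg y_i<1$. In each case the limit of $L$ follows from that of $h$, by $L=-4h_3$ or $L=-\frac43\sum h_i$.

\subsection*{The direction $a=3$}

On $\sum x_i=0$ we have $\ell_1=x_1^4-x_1^3x_2-8x_1^2x_2^2-4x_1x_2^3$, and hence
\begin{equation}
\ell_1-\ell_2=(x_1^2-x_2^2)(x_1^2+3x_1x_2+x_2^2).
\end{equation}
If $x_1^*x_2^*\neq0$, then (\ref{ell}) implies $\ell_1/\ell_2\to1$, so this polynomial vanishes at $x^*$. Up to $1\leftrightarrow2$, four cases remain.

(i) The point $x^*$ is isotropic. Then $v\to(1,1,1)$ and $\dot x_i\sim-3h_3x_i$. This is row A.

(ii) $x^*=(1,1,-2)$. Then $v\to(\frac49,\frac49,1)$ and $\dot x_1\sim-3Xh_2$. This is row D.

(iii) $x^*=(1,-1,0)$. Then $v_1\sim-v_2\sim2x_3/X$. From $\dot x_1\sim-2Xh_3$ we get $h_3\to-\frac12$. Hence $\dot x_3\sim-X(h_1-h_2)\sim2x_3$, which contradicts $\deg x_3<1$.

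(iv) $x^*=(0,1,-1)$. Then $v_1\sim-1/(4\varepsilon)$, $v_2\to1$ and $\dot x_2\sim-2Xh_1$. Moreover $\dot x_1/x_1=\ell_1/\ell_2\sim-4\varepsilon$. This is row C.

\subsection*{The direction $a=0$}

Up to permutations there are three cases.

(i) The entries of $x^*$ are nonzero and distinct. We divide $h$ by a component of fastest growth and pass to the limit. This gives a solution $h^*\neq0$ of (\ref{lin}) at $x^*$, with $y_j^*h_j^*-y_k^*h_k^*=\nu x_i^*$ for some $\nu$. Therefore $h_i^*=\zeta/y_i^*-\nu/3$, and (\ref{selfsim}) holds at $x^*$.

On $\sum x_i=0$ we have $\sum x_i(x_j^2+x_k^2)=-3\sigma_3$. Summing (\ref{selfsim}) over $i$ thus gives $\zeta=0$. Then $\nu\neq0$, and $\sigma_2x_i^*$ is independent of $i$, so $\sigma_2=0$. The point $x^*$ is isotropic, and we obtain row A.

(ii) $x^*=(0,1,-1)$. Then $p_1\to0$ and $p_2\sim p_3\sim-1/\varepsilon$. By (\ref{v0}), $v\sim(3/\varepsilon^2,\,2/\varepsilon,\,-2/\varepsilon)$. From $\dot x_2\sim-2Xh_1$ we get $h\sim(-\frac12,-\frac13\varepsilon,\frac13\varepsilon)$. Finally $\dot x_1\sim-X(h_2-h_3)\sim\frac23x_1$. This is row B.

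(iii) $x^*=(1,1,-2)$. Then $(p_1,p_2,p_3)\to(\frac32,-\frac32,0)$ and $v\to(7,7,-\frac{35}4)$. From $\dot x_1\sim-3Xh_2$ we get $h\to(-\frac13,-\frac13,\frac5{12})$. Further, $p_3\sim2y_3/X$ and $p_1+p_2\sim\frac52y_3/X$, so that
\begin{equation}
v_1-v_2=3p_3(p_2-p_1)+4p_3-2(p_1+p_2)\sim-15\,y_3/X.
\end{equation}
Hence $h_1-h_2\sim\frac57y_3/X$. The identity $\dot y_3=y_1(h_1-h_2)-y_3(h_2+2h_3)$ now gives
\begin{equation}
\deg y_3=\frac{15}7-\frac12=\frac{23}{14}.
\end{equation}
This contradicts $\deg y_3<1$, so the case does not occur.

\end{document}
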